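\documentclass[letterpaper, DIV=14]{scrartcl}
\usepackage{amssymb, amsthm, mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rC}{\mathrm{C}}

\begin{document}
\title{\raggedright Full Dequantization of Short-Path Quantum Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\minisec{Abstract}
Short-path algorithms solve optimisation problems by passing through the ground state of a gapped stoquastic Hamiltonian. They have been proposed as a source of super-quadratic quantum speedups. We prove that on the exponential scale their speedup is at most quadratic. For every cost function on $n$ bits, every rapidly mixing base chain and every potential which leaves an inverse polynomial gap, a classical randomised algorithm finds the optimum in $n^{O(\sqrt n)}$ times the square of the quantum running time. A corresponding result holds for quantum tilted walks, where no gap is needed. Both follow from an algorithmic version of Schur's test for products of non-negative contractions.

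\section{Introduction}

Grover's algorithm finds the minimum of a function on $n$ bits in about $2^{n/2}$ steps. Since a quadratic gain is easily consumed by error correction \cite{Bab21}, much effort has gone into mechanisms which do better. One of them is the short-path algorithm of Hastings \cite{Has18}. It prepares the ground state of a Hamiltonian in which a transversal field competes with the cost function, and it profits from the enhanced weight of the optimum in this state. Dalzell, Pancotti, Campbell and Brand\~ao \cite{DPCB23} proved running times $2^{(1-c)n/2}$ with $c>0$ for a variant of this algorithm. Chakrabarti et al.\ \cite{Cha24} replaced the transversal field by a general reversible Markov chain and obtained super-quadratic speedups over classical search with that chain.

The main question about these algorithms is whether they can be super-quadratically faster than \emph{all} classical algorithms. Le Gall and Tamaki \cite{LT26} showed that the bounds of \cite{DPCB23} for MAX-E$k$-LIN2 and MAX-$k$-CSP do not establish this: a classical combination of sampling and local search beats the squares of those bounds. Their method does not reproduce the ground state. It therefore does not control the true quantum running time, which appears numerically to be smaller than the proven bounds, and it does not apply directly to the framework of \cite{Cha24}. Ozgul and Chakrabarti \cite{OC26} have since introduced quantum tilted walks, which are super-quadratically faster than the algorithms of \cite{LT26}. Whether the enhanced weight can be matched classically was left open in \cite{Cha24}, and the full dequantization of the short-path algorithm is listed as an open problem in \cite{Kam26}.

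We solve this problem. Our classical algorithm matches the square of the quantum running time instance by instance, up to a subexponential factor. It uses no smoothness of the cost function and no bound on its density of states.

\subsection{Searching a gapped stoquastic ground state}

Let $\X$ be a set of at most $2^n$ configurations, $n\geq1$. Norms of vectors and matrices refer to $\ell^2(\X)$, and functions on $\X$, such as the indicator $\one_S$, also act by multiplication. A matrix is \emph{$d$-sparse} if each row and column has at most $d$ non-zero entries, whose positions and values can be listed on request. We count such a request, an operation on numbers or configurations, and the toss of a biased coin as one step each.

A real symmetric matrix $H$ is \emph{stoquastic} if its off-diagonal entries are non-positive. If its lowest eigenvalue is simple, the normalised ground state $\psi$ can be chosen non-negative, and the \emph{gap} is the distance to the next eigenvalue. Our first main result concerns rare events in such a state.

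\begin{theorem}\label{thm:main}
Let $H$ be a $d$-sparse stoquastic matrix with $\|H\|\leq1$, ground state $\psi$ and gap at least $\gamma\in(0,1]$. Let $a_0,a_1\in[2^{-n},1]$, and let $\pi$ be a probability distribution with $\langle\sqrt\pi,\psi\rangle\geq a_0$. Set $k=\sqrt n+\log_2(d/\gamma)$. Given $n,d,\gamma,a_0,a_1$, a classical randomised algorithm uses $2^{O(k)}a_0^{-2}$ independent samples from $\pi$ and
\begin{equation}\label{eq:time}
(2k/\gamma)^{O(k)}\,\big(a_0^{-2}+a_1^{-2}\big)
\end{equation}
further steps to produce a list of at most $2^{O(k)}a_1^{-2}$ configurations with the following property. For each fixed $S\subset\X$ with $\|\one_S\psi\|\geq a_1$, the list contains an element of $S$ with probability at least $2/3$. All implied constants are absolute.
\end{theorem}

The proof is given in Section~\ref{sec:main}. The algorithm needs no access to $S$ or to the values of $\pi$ and $\psi$. Both overlaps may be exponentially small, and they enter \eqref{eq:time} through a sum, as they do in the quantum algorithm.

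Polynomial-time classical simulations of stoquastic ground states are known under additional assumptions, such as frustration-freeness \cite{BT09} or a computable guiding state which dominates $\psi$ pointwise up to a polynomial factor \cite{Bra15}. Without them, a superpolynomial overhead is to be expected in view of the black-box separations in \cite{GHV21,HLS26}.

\subsection{Consequences for short-path algorithms}

Suppose we want to minimise a cost function $U$ on $\X\subset\{0,1\}^n$, and let $S$ be the set of minimisers. A short-path algorithm in the sense of \cite{DPCB23,Cha24} is specified by a reversible Markov chain $P$ with stationary distribution $\pi$ and by a potential $V\colon\X\to\mathbb R$. Its Hamiltonian is
\begin{equation}\label{eq:HV}
H_V=-D+V,\qquad D(x,y)=\sqrt{P(x,y)P(y,x)} .
\end{equation}
In \cite{DPCB23}, $P$ is the simple random walk on the cube. In both papers $V$ is a multiple of a truncation of $U$, but we leave it arbitrary. The algorithm jumps by amplitude amplification from $\sqrt\pi$ to the ground state $\psi$ of $H_V$, and from there to $S$. If $P$ and $H_V$ have inverse polynomial gaps, its running time is, up to a polynomial factor,
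\begin{equation}\label{eq:tauQ}
\tau_{\mathrm Q}=\langle\sqrt\pi,\psi\rangle^{-1}+\|\one_S\psi\|^{-1}.
\end{equation}

\begin{corollary}\label{cor:short}
Suppose that a point of $\X$ is known, and that the rows of $P$ can be listed and $U,V$ can be evaluated in polynomial time. Suppose further that $\|V\|_\infty$, $\log(1/\min\pi)$ and the inverse gaps of $P$ and $H_V$ are bounded by a polynomial in $n$. Given any $\tau\geq\tau_{\mathrm Q}$, a classical randomised algorithm finds a minimiser of $U$ with probability at least $2/3$ in time
\[ n^{O(\sqrt n)}\,\tau^2 . \]
\end{corollary}

The short deduction is in the appendix, where we also treat chains which are not sparse.

Thus a short-path running time $2^{\alpha n}$ always yields a classical running time $2^{2\alpha n+o(n)}$, even for the best choice of $P$ and $V$. In particular, if Markov chain search takes time $\tau_{\mathrm M}$ and the algorithm of \cite{Cha24} takes time $\tau_{\mathrm M}^{1/2-c}$, then time $\tau_{\mathrm M}^{1-2c}2^{o(n)}$ suffices classically. The square cannot be improved for black-box $U$, as $V=0$ and a single marked point of the cube show. Theorem~\ref{thm:main} also applies, with the same overhead, to Hastings' original Hamiltonian $U-bD^K$ on the cube with $b\geq0$ and $K=O(\log n)$, whenever the ratio of its gap to its norm is inverse polynomial. Indeed, this matrix is stoquastic and $(n+1)^K$-sparse.

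The result has two limitations. It concerns exponents, and our constants are far too large for practical use. Moreover, the prefactor in \eqref{eq:time} is $2^{o(n)}$ as long as $\log(d/\gamma)=o(\sqrt n)$, but we obtain nothing for exponentially small gaps.

\subsection{Non-negative contractions and tilted walks}

A \emph{sub-Markov kernel} is a non-negative matrix $F$ with row sums at most one. To sample it at $x$ means to return $y$ with probability $F(x,y)$ and to report failure otherwise. By Schur's test, a non-negative matrix $A$ is a contraction if
\begin{equation}\label{eq:schur}
A(x,y)\leq\sqrt{F(x,y)B(y,x)}
\end{equation}
for two sub-Markov kernels $F,B$. Conversely, if $A$ is a symmetric non-negative contraction with a positive Perron vector $\psi$, then \eqref{eq:schur} holds with $F(x,y)=B(x,y)=A(x,y)\psi(y)/\psi(x)$. This choice requires the unknown vector $\psi$. Our second main result provides kernels which can be sampled without it.

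\begin{theorem}\label{thm:schur}
Let $M_1,\dots,M_T$ be $d$-sparse matrices with non-negative entries and norm at most one. Set $A=M_1\cdots M_T$, and let $k\geq\max\{\sqrt n,\log_2d,\log_2T\}$. There are sub-Markov kernels $F,B$, which can be sampled in $(2T)^{O(k)}$ steps, and a non-negative matrix $E$ with $\|E\|\leq2^{-10k^2}$ such that for all $x,y\in\X$
\begin{equation}\label{eq:algschur}
A(x,y)\leq2^{O(k)}\sqrt{F(x,y)B(y,x)}+E(x,y).
\end{equation}
\end{theorem}

We prove this in Section~\ref{sec:schur}. The use of a forward and a backward chain to simulate a matrix product goes back to Stahlke \cite{Sta14}, who starts from such a pair for each factor. If these pairs are built from row and column sums, each factor can lose $\sqrt d$ in \eqref{eq:schur}, so that the total loss is exponential in $T$. In \eqref{eq:algschur} the loss is $2^{O(\sqrt n)}$ for any polynomial $d$ and $T$.

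A quantum tilted walk \cite{OC26} applies to a unit vector $u$ the operator
\begin{equation}\label{eq:tilted}
C=\frac1{T+1}\sum_{t=0}^T\Big(\frac{D+bG}{\|D+bG\|}\Big)^t ,
\end{equation}
where $b\geq0$, $D$ is as in \eqref{eq:HV}, and $G$ is diagonal with entries in $[1/2,1]$. It then reaches a set $S$ by about $\|\one_SCu\|^{-1}$ rounds of amplitude amplification.

\begin{corollary}\label{cor:tilted}
Let $u\in\mathbb C^{\X}$ be a unit vector, and let $d,T,b$ be polynomially bounded. Suppose that either
\begin{enumerate}
\item $v=M_T\cdots M_1u$ with $M_t$ as in Theorem~\ref{thm:schur}, or
\item $v=Cu$ with $C$ as in \eqref{eq:tilted} and $D+bG$ a $d$-sparse matrix.
\end{enumerate}
From one sample of $|u|^2$ and in $(2n)^{O(\sqrt n)}$ steps, a classical algorithm produces an output $y$ such that
\[ \pp(y\in S)\geq2^{-O(\sqrt n)}\,\|\one_Sv\|^2\qquad\text{for all $S$ with }\|\one_Sv\|\geq2^{-n}. \]
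\end{corollary}

This also yields new classical algorithms. In the applications of \cite{OC26} to weighted MAX-E$k$-LIN2 and MAX-$k$-CSP, $u$ is uniform on a threshold set $W\subset\{0,1\}^n$. A local search of cost about $|S|$ leads from any point of $S$ to an optimum, and it is shown there that $\|\one_SCu\|^2\geq2^{\kappa n}|S|/|W|$ up to a polynomial factor, with a gain $\kappa>0$. Sampling from $W$ by rejection and repeating the algorithm of Corollary~\ref{cor:tilted}, each time followed by the local search, gives the classical time
\[ 2^{-\kappa n+o(n)}\big(2^n/|S|+|W|\big). \]
Up to $2^{o(n)}$, this is the square of the quantum time in \cite{OC26}, and it improves the time of \cite{LT26} by the factor $2^{\kappa n}$.

\section{Proof of Theorem~\ref{thm:schur}}\label{sec:schur}

Increasing $k$ by at most a constant factor, we assume that it is an integer with $k\geq1000$. We fix
\[ m\coloneqq3^8,\qquad\delta\coloneqq2^{-10k^2}. \]
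Since $2^{12}<m<2^{13}$ and $n\leq k^2$, we have
\begin{equation}\label{eq:small}
m^{40k}\leq2^{k^2},\qquad m^{40k}\,m^{-k^2}\,|\X|\leq\delta .
\end{equation}
Inequalities between matrices are meant entrywise, and $|K|\coloneqq\sum_{x,y}K(x,y)$ denotes the mass of a matrix $K\geq0$. We will use that $\|K\|\leq|K|\leq|\X|\,\|K\|$, and that $0\leq K\leq K'$ implies $\|K\|\leq\|K'\|$.

\subsection{Splitting a matrix into light and heavy parts}

\begin{definition}
Let $K\geq0$ and $i,j\in\mathbb Z$. A sampler of type $(i,j)$ for $K$ is a pair of randomised procedures. On input $x$, the forward procedure returns $y$ with probability $m^{-i}K(x,y)$. On input $y$, the backward procedure returns $x$ with probability $m^{-j}K(x,y)$. With the remaining probability they fail.
\end{definition}

Different calls always use independent randomness. The success probabilities of the two procedures are
\[ p(x)=m^{-i}\sum_yK(x,y)\leq1,\qquad q(y)=m^{-j}\sum_xK(x,y)\leq1 . \]
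For real vectors $v,w$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\langle v,Kw\rangle\leq m^{(i+j)/2}\Big(\sum_xv(x)^2p(x)\Big)^{1/2}\|w\|,\qquad\text{so that}\quad\|K\|\leq m^{(i+j)/2}.
\end{equation}
Our task is to lower $i+j$ when the last bound is far from sharp. A row in which $p$ is small can be sampled more efficiently by repeated trials, and the same is true of a column in which $q$ is small. What remains joins heavy rows to heavy columns, and this part has little mass.

\begin{lemma}\label{lem:split}
Let $K$ have a sampler of type $(i,j)$. Then $K=K_\rL+K_\rR+K_\rC$ with non-negative matrices which have samplers of types $(i-1,j)$, $(i,j-1)$ and $(i,j)$, respectively, and
\begin{equation}\label{eq:heavy}
|K_\rC|\leq m^{2-(i+j)/2}\,\|K\|\,|K| .
\end{equation}
Each new procedure is a fixed algorithm which makes at most $2m$ calls to the sampler of $K$ and uses no other information about $K$.
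\end{lemma}

\begin{proof}
Set $f=(1-p)^{m-1}$ and $g=(1-q)^{m-1}$, and define
\[ K_\rL=fK,\qquad K_\rR=(1-f)Kg,\qquad K_\rC=(1-f)K(1-g). \]
We can toss a coin of bias $f(x)$ exactly, by checking whether $m-1$ forward calls at $x$ all fail. Likewise, $m-1$ backward calls give a coin of bias $g(y)$. Making one call and keeping its result according to these coins yields samplers of type $(i,j)$ for all three matrices.

Two of the six procedures are now replaced. As the forward procedure of $K_\rL$, we make $m$ forward calls at $x$. If exactly one of them succeeds we return its result, and otherwise we fail. This returns $y$ with probability
\[ m\cdot m^{-i}K(x,y)\,(1-p(x))^{m-1}=m^{-(i-1)}K_\rL(x,y). \]
As the backward procedure of $K_\rR$, we apply the same rule to $m$ backward calls at $y$ and keep the result $x$ with probability $1-f(x)$. This returns $x$ with probability $m^{-(j-1)}K_\rR(x,y)$.

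Finally, $1-f\leq mp$ and $1-g\leq mq$, whence $|K_\rC|\leq m^2\langle p,Kq\rangle\leq m^2\|K\|\,\|p\|\,\|q\|$. Since $\|p\|^2\leq\sum_xp(x)=m^{-i}|K|$ and similarly $\|q\|^2\leq m^{-j}|K|$, we obtain \eqref{eq:heavy}.
\end{proof}

The bound \eqref{eq:heavy} is a spectral analogue of the degree peeling by which Barenboim and Elkin orient sparse graphs \cite{BE10}. The local evaluation of a peeling process by recursive queries is familiar from sublinear algorithms \cite{PR07,KMNT20}, and the coins above are elementary Bernoulli factories \cite{KO94}.

We now iterate the lemma, which produces matrices $K_w$ indexed by words $w$ in the letters $\rL,\rR,\rC$. Given an integer $h\geq1$, we stop splitting $K_w$ as soon as $w$ contains $h$ letters from $\{\rL,\rR\}$ or $k$ letters $\rC$. We call $w$ a \emph{light leaf} in the first case and a \emph{core leaf} in the second.

\begin{lemma}\label{lem:peel}
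Let $K$ have a sampler of type $(i,j)$. There are at most $3^{h+k}$ leaves, and $K=\sum_wK_w$, where the sum runs over the leaves. Moreover:
\begin{enumerate}
\item If $w$ contains $l$ letters $\rL$ and $l'$ letters $\rR$, then $K_w$ has a sampler of type $(i-l,j-l')$. Its procedures are algorithms which depend only on $w$ and make at most $(2m)^{h+k}$ calls to the sampler of $K$, plus $O((2m)^{h+k})$ other steps.
\item If $\|K\|\leq m^{(i+j-h)/2-k-2}$, then $|K_w|\leq m^{-k^2}|K|$ for every core leaf $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The words form a ternary tree of depth at most $h+k$, so all claims but the last follow from Lemma~\ref{lem:split} by induction. At an inner node $w'$, the type $(i',j')$ satisfies $i'+j'\geq i+j-h$, and $\|K_{w'}\|\leq\|K\|$. Under the assumption of part~2, \eqref{eq:heavy} thus gives $|K_{w'\rC}|\leq m^{-k}|K_{w'}|$. The letters $\rL$ and $\rR$ do not increase the mass, and a core leaf contains $k$ letters $\rC$.
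\end{proof}

\subsection{Finishing the proof: doubling the number of factors}

A \emph{family of radius $\rho$} is a collection of non-negative matrices $A_s$, indexed by the integers $|s|\leq\rho$, together with a sampler of type $(6k+s,6k-s)$ for each $A_s$.

\begin{proposition}\label{prop:family}
In the situation of Theorem~\ref{thm:schur}, there is a family $(A_s)$ with at most $m^k$ members, whose procedures take $(2T)^{O(k)}$ steps, such that $\tA\coloneqq\sum_sA_s$ satisfies
\[ 0\leq\tA\leq A,\qquad\|A-\tA\|\leq\delta . \]
\end{proposition}

\begin{proof}
After appending identity matrices, we may assume $T=2^{t_*}$ with $t_*\leq k$. By induction on $t$, we construct a family of radius $\rho_t$ for each dyadic block of $2^t$ factors. Its sum will lie below the product of the block and differ from it by at most $\varepsilon_t$ in norm. The radii will obey $\rho_0\leq2^k$ and $\rho_{t+1}=2\rho_t+10k$, so that for $t\leq k$
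\begin{equation}\label{eq:radius}
2\rho_t+1\leq2^{t+1}(2^k+10k)\leq9^k=m^{k/4}.
\end{equation}

\noindent\textbf{Step 1: A single factor}\\[1ex]
The entries of a factor $M$ are at most one, so its row and column sums are at most $d\leq m^{6k}$. Listing a row or column gives a sampler of type $(6k,6k)$ which takes $O(d)$ steps. This is a family with $\rho_0=0$ and $\varepsilon_0=0$.\\

\noindent\textbf{Step 2: Multiplying and splitting}\\[1ex]
Let $(A'_s)$ and $(A''_{s'})$ be the families of two adjacent blocks. Running their procedures one after the other gives a sampler of type $(12k+s+s',12k-s-s')$ for $K=A'_sA''_{s'}$. Since $K$ lies below a product of contractions, $\|K\|\leq1$. We apply Lemma~\ref{lem:peel} with $h=20k$. Its norm condition reads $\|K\|\leq m^{k-2}$, so every core leaf satisfies
\begin{equation}\label{eq:core}
\|K_w\|\leq|K_w|\leq m^{-k^2}|\X| .
\end{equation}
A light leaf with $l$ letters $\rL$ has type $(2k+r,2k-r)$, where $r=s+s'+10k-l$. As $0\leq l\leq20k$, we have $|r|\leq\rho_{t+1}$. By \eqref{eq:radius}, the number of triples $(s,s',w)$ is at most $m^{k/2}\,3^{21k}\leq m^{4k}$.\\

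\noindent\textbf{Step 3: Merging}\\[1ex]
We discard the core leaves and let the new member $A_r$ be the sum of all light leaves of type $(2k+r,2k-r)$, over all $s,s'$. To sample it, we number the triples and draw an integer uniformly from $\{1,\dots,m^{4k}\}$. If this is the number of a summand of $A_r$, we call the procedure of that summand, and otherwise we fail. The resulting type is $(6k+r,6k-r)$, as required.

The new sum lies below the product of the two old sums. By \eqref{eq:core} we may take
\[ \varepsilon_{t+1}=2\varepsilon_t+m^{4k}m^{-k^2}|\X| , \]
and hence $\varepsilon_{t_*}\leq2^km^{4k}m^{-k^2}|\X|\leq\delta$ by \eqref{eq:small}. Each doubling multiplies the number of steps by $2^{O(k)}$. The final number is $2^{O(k(t_*+1))}=(2T)^{O(k)}$.
\end{proof}

We note for later use that these procedures are well defined, and have the same running time, for arbitrary $d$-sparse factors with entries in $[0,2^k]$. The norm assumption is only needed for the error bound.

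\begin{proof}[Proof of Theorem~\ref{thm:schur}]
We choose a member of the family at random, each with probability $m^{-k}$, and call its forward or backward procedure. With the remaining probability we fail. This samples the kernels
\begin{equation}\label{eq:FB}
F(x,y)=m^{-7k}\sum_sm^{-s}A_s(x,y),\qquad B(y,x)=m^{-7k}\sum_sm^{s}A_s(x,y).
\end{equation}
The Cauchy--Schwarz inequality in $s$ yields $\tA(x,y)\leq m^{7k}\sqrt{F(x,y)B(y,x)}$. This is \eqref{eq:algschur} with $E=A-\tA$.
\end{proof}

Since $\sum_xB(y,x)\leq1$, a further application of the Cauchy--Schwarz inequality shows that for all vectors $v\geq0$ and all $y$
\begin{equation}\label{eq:dom}
\Big(\sum_xv(x)\tA(x,y)\Big)^2\leq m^{14k}\sum_xv(x)^2F(x,y).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Applying \eqref{eq:dom} to an approximate ground-state projection would give a running time proportional to the product $a_0^{-2}a_1^{-2}$. To obtain the sum, we pay $a_0^{-2}$ only once to find a good starting point, and then restart from it. The argument has three parts:
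\begin{enumerate}
\item We show that all starting points outside a set of small $\psi^2$-measure are good.
\item We construct a test which, when it accepts, has almost certainly visited a point outside this set. It uses the core leaves, which were discarded in Section~\ref{sec:schur}.
\item We run the test until it accepts and restart from every point it has visited.
\end{enumerate}

\subsection{Most starting points are good}

We replace $k$ by $\max\{1000,\lceil2k\rceil\}$, which only affects the implied constants, and keep the notation $m,\delta$. Set $T=\lceil30k^2/\gamma\rceil$. Then $T\leq2^k$, $d+1\leq2^k$ and $a_0^2,a_1^2\geq2^{-2k^2}$.

The matrix $M=(2-H)/3$ is non-negative and $(d+1)$-sparse, and its spectrum lies in $[1/3,1]$. Its largest eigenvalue $\lambda$ has the eigenvector $\psi$, and all other eigenvalues are at most $(1-\gamma/3)\lambda$. The grid
\begin{equation}\label{eq:grid}
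\big\{(1+1/T)^{-j}:j=0,\dots,2T\big\}
\end{equation}
contains a number $\lambda'$ with $\lambda\leq\lambda'\leq(1+1/T)\lambda$. We fix this $\lambda'$ for now and apply Proposition~\ref{prop:family} to $A=(M/\lambda')^T$. Let $(A_s)$, $\tA$ and $F$ be the resulting family, its sum and the kernel \eqref{eq:FB}. Since $(1-\gamma/3)^T\leq\delta$,
\begin{equation}\label{eq:proj}
\big\|\tA-\theta\,\psi\psi^{\mathsf T}\big\|\leq2\delta,\qquad\theta\coloneqq(\lambda/\lambda')^T\in[1/e,1].
\end{equation}
We write $\mu(\phi)=\sum_x\psi(x)^2\phi(x)$ for functions $\phi$, and $\mu(Y)=\mu(\one_Y)$ for sets $Y$.

\begin{lemma}\label{lem:restart}
\begin{enumerate}
\item Let $v\geq0$ be a unit vector and $\phi\colon\X\to[0,1]$. If $\langle v,\psi\rangle^2\mu(\phi)\geq\delta$, then
\[ \sum_xv(x)^2(F\phi)(x)\geq m^{-15k}\langle v,\psi\rangle^2\mu(\phi). \]
\item If $\mu(S)\geq a_1^2$, then $Y_S\coloneqq\{x:(F\one_S)(x)<m^{-23k}a_1^2\}$ satisfies $\mu(Y_S)\leq m^{-8k}$.
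\end{enumerate}
\end{lemma}

\begin{proof}
1.~Set $z=\langle v,\psi\rangle\mu(\phi)^{1/2}\geq\sqrt\delta$. We multiply \eqref{eq:dom} by $\phi(y)$, sum over $y$ and use \eqref{eq:proj}:
\[ m^{7k}\Big(\sum_xv(x)^2(F\phi)(x)\Big)^{1/2}\geq\big\|\sqrt\phi\,\tA^{\mathsf T}v\big\|\geq z/e-2\delta\geq z/3 . \]
Squaring gives the claim.

2.~Suppose that $\mu(Y_S)>m^{-8k}$. We take $v=\one_{Y_S}\psi/\mu(Y_S)^{1/2}$ and $\phi=\one_S$. Then
\[ \langle v,\psi\rangle^2\mu(\phi)=\mu(Y_S)\mu(S)>m^{-8k}a_1^2\geq\delta . \]
By part~1, the $v^2$-average of $F\one_S$ exceeds $m^{-23k}a_1^2$. This is impossible because $v$ is supported in $Y_S$.
\end{proof}

\subsection{A test which visits a good starting point}

We cannot afford to check whether a given point lies in $Y_S$. The next lemma avoids this, because its test does not depend on the exceptional set.

\begin{lemma}\label{lem:test}
There is a randomised test which takes $(2T)^{O(k)}$ steps on input $x\in\X$ and either rejects, or accepts and returns a set $\mathcal L\subset\X$ of size $2^{O(k)}$. It has the following properties.
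\begin{enumerate}
\item The acceptance probability $\phi(x)$ satisfies $\mu(\phi)\geq m^{-23k}$.
\item For every $Y\subset\X$ with $\mu(Y)\leq m^{-8k}$ and every input $x$,
\[ \pp(\text{the test accepts and }\mathcal L\subset Y)\leq\delta . \]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Definition of the test}\\[1ex]
We apply Lemma~\ref{lem:peel} with $h=24k$ to each $A_s$ and denote the matrices at the leaves by $A_{s,w}$. There are at most $m^k3^{25k}\leq m^{5k}$ pairs $(s,w)$. The test chooses each pair with probability $m^{-5k}$. It rejects if no pair is chosen or if $w$ is a light leaf. If $w$ is a core leaf, it runs the forward procedure of $A_{s,w}$ at $x$ and accepts if this procedure succeeds.

That run makes at most $(2m)^{25k}$ calls to the sampler of $A_s$. We let $\mathcal L$ be the set of all configurations which occur as inputs or outputs of these calls.\\

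\noindent\textbf{Step 2: The acceptance probability}\\[1ex]
A light leaf has a type $(i,j)$ with $i+j=-12k$, so its norm is at most $m^{-6k}$ by \eqref{eq:cs}. Together with \eqref{eq:proj} this implies
\[ \sum_{s}\sum_{w\text{ core}}\langle\psi,A_{s,w}\psi\rangle\geq\theta-2\delta-m^{5k}m^{-6k}\geq\frac13 . \]
Let $p_{s,w}$ be the forward success probability of $A_{s,w}$, so that $\phi=m^{-5k}\sum_s\sum_{w\text{ core}}p_{s,w}$. A core leaf has $i+j\leq12k$. By \eqref{eq:cs} and the Cauchy--Schwarz inequality,
\[ \frac13\leq m^{6k}\sum_s\sum_{w\text{ core}}\mu(p_{s,w})^{1/2}\leq m^{11k}\mu(\phi)^{1/2}, \]
which proves the first claim.\\

\noindent\textbf{Step 3: Comparison with a restricted matrix}\\[1ex]
We condition on the choice of $s$ and of a core leaf $w$, and write $(i,j)=(6k+s,6k-s)$. The matrix $K=\one_YA_s\one_Y$ has a sampler of the same type $(i,j)$: call the sampler of $A_s$, and fail unless both input and output lie in $Y$.

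The forward procedure of $K_w$ is the same algorithm as that of $A_{s,w}$, with this sampler in place of the original one. We run the two with the same randomness. On the event $\mathcal L\subset Y$, all calls have the same results in both runs. The conditional probability that the test accepts with $\mathcal L\subset Y$ is therefore at most the forward success probability of $K_w$ at $x$.

By \eqref{eq:proj} and \eqref{eq:small},
\[ \|K\|\leq\|\one_Y\tA\one_Y\|\leq\mu(Y)+2\delta\leq m^{-7k-2}=m^{(i+j-h)/2-k-2}. \]
Lemma~\ref{lem:peel} thus yields $|K_w|\leq m^{-k^2}|K|$. The row sums of $K$ are at most $m^i$, so $|K|\leq m^i|\X|$. The first component of the type of $K_w$ is at least $i-h$. Hence its forward success probability at any point is at most
\[ m^{h-i}|K_w|\leq m^{24k}m^{-k^2}|\X|\leq\delta . \qedhere \]
\end{proof}

\subsection{Finishing the proof: the algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
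For each $\lambda'$ in the grid \eqref{eq:grid}, the algorithm carries out two phases, with the kernel $F$ and the test built from $M/\lambda'$.
\begin{enumerate}
\item For at most $N_0=\lceil m^{39k}a_0^{-2}\rceil$ rounds, draw $x$ from $\pi$ and sample $F$ at $x$. If this returns a configuration, run the test on it. Stop at the first acceptance and keep its set $\mathcal L$. If no round accepts, go on to the next $\lambda'$.
\item For each $z\in\mathcal L$, sample $F$ at $z$ independently $N_1=\lceil m^{24k}a_1^{-2}\rceil$ times, and add all results to the output list.
\end{enumerate}
The grid has $2T+1=2^{O(k)}$ points. For each of them the entries of $M/\lambda'$ are at most $e^2$, so all procedures are well defined and take $(2T)^{O(k)}=(2k/\gamma)^{O(k)}$ steps. This proves the bounds on the running time, the number of samples and the length of the list.

Now fix $S$ with $\mu(S)\geq a_1^2$, and consider the value of $\lambda'$ for which \eqref{eq:proj} was derived. Let $\phi$ be the acceptance probability of the test. By Lemma~\ref{lem:test} and \eqref{eq:small}, $\langle\sqrt\pi,\psi\rangle^2\mu(\phi)\geq m^{-23k}a_0^2\geq\delta$. The first part of Lemma~\ref{lem:restart} then shows that each round of the first phase accepts with probability at least $m^{-38k}a_0^2$. The probability that no round accepts is at most $\exp(-m^k)$.

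The set $Y_S$ is deterministic and has measure $\mu(Y_S)\leq m^{-8k}$. By Lemma~\ref{lem:test} and a union bound, the probability that some round accepts with $\mathcal L\subset Y_S$ is at most $N_0\delta\leq2^{-7k^2}$.

Outside these two events, $\mathcal L$ contains a point $z\notin Y_S$. Each sample of $F$ at $z$ lies in $S$ with probability at least $m^{-23k}a_1^2$, so the second phase misses $S$ with probability at most $\exp(-m^k)$. The three error probabilities add up to less than $1/3$.
\end{proof}

\appendix
\section{Proof of Corollary~\ref{cor:short} and Corollary~\ref{cor:tilted}}

Our algorithms toss at most $2^{O(k^2)}$ coins, and matrix entries enter only through the biases of these coins. Computing the biases to $O(k^2)$ binary digits therefore changes all probabilities negligibly. Thus the step counts give running times on an ordinary computer, up to a polynomial factor.

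\begin{proof}[Proof of Corollary~\ref{cor:short}]
If $\tau>2^n$, we enumerate $\X$ by exploring the transition graph of $P$, which is connected since $P$ has a gap. So let $\tau\leq2^n$.

If $\gamma_P$ is the gap of $P$, the law $\pi'$ of the lazy chain $(1+P)/2$ after $t$ steps from any point satisfies $|\pi'/\pi-1|\leq(1-\gamma_P/2)^t/\min\pi$; see \cite[Section~12.2]{LP17}. Hence we can sample in polynomial time from a distribution $\pi'\geq\pi/4$. Since $\psi\geq0$, we have $\langle\sqrt{\pi'},\psi\rangle\geq1/(2\tau)$.

The matrix $H=H_V/c$, where $c\geq1+\|V\|_\infty$ is polynomial in $n$, satisfies the assumptions of Theorem~\ref{thm:main} with polynomial $d$ and $1/\gamma$. We apply the theorem with $\pi'$, with $a_0=a_1=1/(2\tau)$ and with $n+1$ in place of $n$. Then $k=O(\sqrt n)$. We output an element of the list on which $U$ is smallest.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tilted}]
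1.~We apply Proposition~\ref{prop:family} to $A=M_1^{\mathsf T}\cdots M_T^{\mathsf T}$ with $k=O(\sqrt n)$, draw $x$ from $|u|^2$ and sample $F$ at $x$. Since $|v|\leq A^{\mathsf T}|u|$ pointwise, \eqref{eq:dom} gives
\[ \|\one_Sv\|\leq\big\|\one_S\tA^{\mathsf T}|u|\big\|+\delta\leq m^{7k}\,\pp(y\in S)^{1/2}+\delta . \]
As $\delta\leq2^{-10n}$, the claim follows, even for all $S$ with $\|\one_Sv\|\geq2^{-9n}$.

2.~We may assume $T\geq1$. Let $\lambda=\|D+bG\|\in[1,1+b]$. We choose $t\in\{0,\dots,T\}$ and $\lambda'=(1+1/T)^j$ with $0\leq j\leq T\lceil\log_2(1+b)\rceil$ uniformly at random. We then run the algorithm of part~1 with $t$ factors $(D+bG)/\lambda'$, taking $k=O(\sqrt n)$ with $2^k\geq1+b$; for $t=0$ we return the sample itself. By the triangle inequality, one of these polynomially many choices satisfies
\[ \lambda\leq\lambda'\leq(1+1/T)\lambda,\qquad\big\|\one_S\big((D+bG)/\lambda'\big)^tu\big\|\geq e^{-1}\|\one_SCu\|\geq2^{-9n}. \]
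For this choice the factors are contractions, and part~1 applies.
\end{proof}

We finally remove the sparsity of the chain. Sparsity was used only in Step~1 of Proposition~\ref{prop:family}, and the induction there can start from any family of radius $\rho_0\leq2^k$. Suppose that $P$ can be sampled and its entries evaluated in polynomial time, and that $\log(1/\min\pi)$ is polynomial. Set $P'=(1+P)/2$. For a suitable $k=O(\sqrt n)$, every factor $M$ built above from $D$ and a diagonal matrix satisfies $M(x,y)\leq2^k\sqrt{P'(x,y)P'(y,x)}$. Let $A_s$ be the restriction of $M$ to the pairs with
\[ m^s\leq\sqrt{P'(y,x)/P'(x,y)}<m^{s+1}. \]
By reversibility only $|s|\leq2^k$ occur. The forward procedure proposes $y$ from $P'(x,\cdot)$ and accepts it with probability $m^{-6k-s}A_s(x,y)/P'(x,y)\leq1$. The backward procedure proposes $x$ from $P'(y,\cdot)$ and accepts it with probability $m^{-6k+s}A_s(x,y)/P'(y,x)\leq1$. This is a family with sum $M$, so Corollary~\ref{cor:short} and the second part of Corollary~\ref{cor:tilted} hold for such chains as well.

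\end{document}
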